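\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}

\title{A short proof of base change to the field of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takata constructed a base change lifting for $\GL_N$ from a $p$-adic field to the field of norms of a procyclic APF extension, and showed that it corresponds to restriction of Langlands parameters. We prove this from the same standard inputs, without Takata's key lemma and with no ramification computation. We fix one extension of the field of norms and move up the tower; the required comparison of Galois groups then follows from the definition of the field of norms. Separately, we recover the explicit range in which Kazhdan's transfer equals base change, from the fact that $x\mapsto x^p$ commutes with Galois automorphisms.
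\end{abstract}

\section{The theorem and what is new}

Fix $N\ge1$. For a local field $K$ with finite residue field of characteristic $p$, write $\cO_K$, $\fp_K$, $G_K$, $W_K$ for its ring of integers, maximal ideal, absolute Galois group and Weil group. Write $G_K^u$ for the upper ramification groups. Let $\Irr(K)$ be the set of classes of irreducible smooth representations of $\GL_N(K)$. Let $\Irr_r(K)$ consist of those with a nonzero vector fixed by the kernel of $\GL_N(\cO_K)\to\GL_N(\cO_K/\fp_K^r)$. We write $\rec$ for the local Langlands correspondence, and $\Phi_l(K)$ for the set of classes of parameters $W_K\times\SL_2(\mathbb C)\to\GL_N(\mathbb C)$ trivial on $G_K^l$. The restriction of a parameter $\phi$ along $W_L\subset W_K$ is written $\phi|_L$.

Let $F/\mathbb Q_p$ be finite. Let $E/F$ be an infinite procyclic extension which is APF, meaning that every $G_EG_F^u$ is open in $G_F$. Let $b_1<b_2<\cdots$ be its upper ramification breaks, let $F_n$ be the fixed field of $G_EG_F^{b_n}$, and put
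\[
 i_n=\psi_{E/F}(b_n),\qquad c_n=\lfloor (p-1)i_n/p\rfloor ,
\]
where $\psi$ is the Herbrand function. Then $E=\bigcup F_n$ and $c_n\to\infty$. We only consider indices with $c_n\ge1$. Let $F_\infty$ be the field of norms of $E/F$, so that $W_{F_\infty}\subset W_F$.

For $n\le m\le\infty$, the norm identifies $\cO_{F_m}/\fp_{F_m}^{c_n}$ with $\cO_{F_n}/\fp_{F_n}^{c_n}$ and matches uniformizers. Kazhdan's isomorphism of Hecke algebras therefore gives bijections
\[
 A^r_{m/n}\colon \Irr_r(F_n)\longrightarrow\Irr_r(F_m)\qquad(0\le r\le c_n).
\]
We write $\BC_{F_n/F}$ for the base change of Arthur and Clozel \cite{AC}.

\begin{theorem}[Takata]\label{A}
Let $\pi\in\Irr(F)$ and $\pi_n=\BC_{F_n/F}(\pi)$. There is an integer $r_0$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] $\pi_n\in\Irr_{r_0}(F_n)$ and $2^Nr_0<c_n$.
\item[(b)] If $\pi_n\in\Irr_r(F_n)$ and $2^Nr<c_n$, then $\rec(A^r_{\infty/n}\pi_n)=\rec(\pi)|_{F_\infty}$.
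\end{enumerate}
Thus $\BC_\infty(\pi):=A^r_{\infty/n}\pi_n$ is independent of these $n$ and $r$. The resulting map $\BC_\infty\colon\Irr(F)\to\Irr(F_\infty)$ corresponds under $\rec$ to restriction of parameters.
\end{theorem}

This is the main theorem of \cite{Ta} (Theorem 1.1), for the map constructed there (Definition 1.4). Part (a) contains Theorem 1.3(ii) of that paper. The content of the theorem is that $\BC_\infty$ is defined by operations on representations, rather than by transport through $\rec$. We also prove the following supplement, which contains \cite[Theorem 1.3(i)]{Ta} and shows that (b) holds for every $n$.

\begin{theorem}\label{B}
Suppose $2^Nr<c_n$ and $n\le m\le\infty$. Then $\rec(A^r_{m/n}\pi)=\rec(\pi)|_{F_m}$ for all $\pi\in\Irr_r(F_n)$. In particular, $A^r_{m/n}=\BC_{F_m/F_n}$ on $\Irr_r(F_n)$ when $m$ is finite.
\end{theorem}

\paragraph{Previous work.}
The only earlier proof I know is Takata's. Its key lemma \cite[Lemma 2.1]{Ta} concerns a finite totally ramified extension $L/K$ with first break $i$. It says that Deligne's isomorphism $G_L/G_L^l\to G_K/G_K^l$ attached to the norm is induced by inclusion when $l\le(p-1)i/2p$. This is proved by estimating the ramification of $K'L/K'$, uniformly over all finite Galois $K'/K$ fixed by $G_K^l$. Takata also builds a direct system of categories using Hecke modules, deduces the finite case of Theorem~\ref{B} to show that $\BC_\infty$ is well defined, and bounds the level of $\pi_n$ with Herbrand functions. The published version has key lemmas for both finite and infinite $L/K$. Numbering and detailed comparisons here refer to the arXiv version.

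\paragraph{What is new.}
Our proof of Theorem~\ref{A} (\S\ref{main}) needs none of these steps. A given parameter involves only one finite extension of $F_\infty$, so no uniform estimate is needed. A coordinate projection of that extension is already the isomorphism that Deligne's construction asks for. This one observation gives the bound on the level, the independence of $n$, and the compatibility with $\rec$. Like Takata, we use that norms commute with Galois automorphisms.

Theorem~\ref{B} is not used for Theorem~\ref{A}. Its proof (\S\ref{explicit}) replaces the estimate for composita by the map $x\mapsto x^p$. In our tower it gives the Galois-theoretic statement for all $l\le(p-1)i/p$, twice the range of the key lemma. Takata's further application to the fibres of $\BC_\infty$ is not discussed.

\section{Standard inputs}

The following four results are also the inputs of \cite{Ta}. None of them relates Deligne's isomorphism or Kazhdan's transfer to restriction or base change.

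Let $\Tr_s(K)$ be Deligne's triple $(\cO_K/\fp_K^s,\ \fp_K/\fp_K^{s+1},\ \varepsilon)$, where $\varepsilon$ is the natural map from the second entry to the first. A multiplicative map $L\to K$ that preserves normalized valuations and induces a ring isomorphism $\cO_L/\fp_L^s\to\cO_K/\fp_K^s$ induces an isomorphism $\Tr_s(L)\to\Tr_s(K)$.

\paragraph{(W) Fields of norms \cite[\S\S1--3]{Wi}.}
Let $E/F$ be any infinite APF extension, written as an increasing union of finite subextensions $F_n$. The inverse limit $X(E)=\varprojlim F_n$ under the norms is a local field of characteristic $p$. Given $s$, for all large $n$ the projection $x\mapsto x_n$ preserves normalized valuations and induces an isomorphism $\Tr_s(X(E))\to\Tr_s(F_n)$. For the tower of \S1 this holds whenever $s\le c_n$, and likewise for the norms $F_m\to F_n$.

If $M/F$ is finite Galois, then $ME/F$ is APF and $X(ME)/X(E)$ is Galois with group $\Gal(ME/E)$. The inclusion $X(E)\subset X(ME)=\varprojlim MF_n$ and the Galois action are given coordinatewise, in all coordinates of large index. These identifications define the isomorphism $G_{X(E)}=G_E$. When $E/F_n$ is totally ramified, the inclusion $W_{X(E)}\subset W_{F_n}$ preserves the Frobenius degree.

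\paragraph{(D) Deligne's isomorphism \cite[1.5, 2.8, \S3]{De}.}
Fix $l\ge1$. For a finite extension $K'/K$ of ramification index $e$, put $T_K(K')=\Tr_{el}(K')$. This is a triple over $\Tr_l(K)$, and for separable $K'/K$ it determines whether $G_K^l$ fixes $K'$. On the extensions fixed by $G_K^l$, the functor $T_K$ is an equivalence with a category that depends only on $\Tr_l(K)$. Its morphisms are morphisms of triples modulo an equivalence relation $\sim$, whose definition is needed only in \S\ref{explicit}.

So an isomorphism $\gamma\colon\Tr_l(L)\to\Tr_l(K)$ gives an isomorphism
\[
 d\colon G_L/G_L^l\longrightarrow G_K/G_K^l ,
\]
defined up to conjugation, as follows. Finite Galois extensions $L'/L$ and $K'/K$, fixed by $G_L^l$ and $G_K^l$, correspond when there is an isomorphism $\iota\colon T_L(L')\to T_K(K')$ extending $\gamma$. Then $d\colon\Gal(L'/L)\to\Gal(K'/K)$ is determined, up to conjugation, by
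\begin{equation}\label{d}
 d(\sigma)\sim\iota\sigma\iota^{-1}.
\end{equation}
The isomorphism $d$ preserves Weil groups and Frobenius degrees. It is compatible with composition of the $\gamma$'s and with lowering $l$. In particular $\phi\circ d$ can be computed at any available level $l$ with $\phi\in\Phi_l(K)$. We write $d_{m/n}$ for the isomorphism attached to the norm $F_m\to F_n$, where $n\le m\le\infty$.

\paragraph{(C) Close fields and $\rec$.}
For $r\le l$, the isomorphism $\gamma$ gives a bijection $A^r\colon\Irr_r(K)\to\Irr_r(L)$ \cite{Ka,Le}. If $2^Nr<l$ and $\pi\in\Irr_r(K)$, then
\[
 \rec(\pi)\in\Phi_l(K)\quad\text{and}\quad \rec(A^r\pi)=\rec(\pi)\circ d .
\]
This is \cite[Theorem 6.1]{ABPS1}; see also \cite{Ga}. (The result there allows $2^{N-1}$ in place of $2^N$. We keep Takata's constant, which enters only here.)

\paragraph{(L) Properties of $\rec$.}
The map $\rec$ is bijective \cite{LRS,HT}, and it carries cyclic base change to restriction \cite[\S VII.2]{HT}. It preserves depth \cite{ABPS2}. In particular, $\rec(\pi)\in\Phi_l(K)$ implies $\pi\in\Irr_{l+1}(K)$.

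\section{Proof of the main theorem}\label{main}

\begin{proposition}\label{limit}
For every parameter $\phi$ over $F$ there is an integer $l$ such that, for all large $n$,
\[
 \phi|_{F_n}\in\Phi_l(F_n)\qquad\text{and}\qquad (\phi|_{F_n})\circ d_{\infty/n}\cong\phi|_{F_\infty}.
\]
\end{proposition}

\begin{proof}
The parameter $\phi$ is a finite sum of representations $(\chi\otimes\rho)\boxtimes S$, where $\chi$ is an unramified character, $\rho$ is a representation of $G_F$ with finite image, and $S$ is a representation of $\SL_2(\mathbb C)$. Both $d_{\infty/n}$ and the inclusion $W_{F_\infty}\subset W_{F_n}$ preserve the Frobenius degree, and neither affects $S$. So we may assume that $\phi$ factors through $\Gal(M/F)$ for a finite Galois extension $M/F$.

Put $M_n=MF_n$ and $Y=X(ME)$. Let $e$ be the ramification index of $Y/F_\infty$, and choose $l\ge1$ such that $G_{F_\infty}^l$ fixes $Y$. \emph{Neither $e$ nor $l$ depends on $n$.} By (W), for all large $n$ restriction is an isomorphism
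\[
 \Gal(Y/F_\infty)=\Gal(ME/E)\longrightarrow\Gal(M_n/F_n),
\]
and the projection $Y\to M_n$, $y\mapsto y_n$, has these properties:
\begin{enumerate}
\item It extends the projection $F_\infty\to F_n$. Both preserve normalized valuations, so $M_n/F_n$ has ramification index $e$.
\item It induces an isomorphism $\iota\colon\Tr_{el}(Y)\to\Tr_{el}(M_n)$.
\item It satisfies $(\sigma y)_n=\sigma(y_n)$ for $\sigma\in\Gal(ME/E)$.
\end{enumerate}
By 1, 2 and (D), the field $M_n$ is fixed by $G_{F_n}^l$ and corresponds to $Y$. By 3, $\iota\sigma\iota^{-1}=\sigma|_{M_n}$. So \eqref{d} gives $d_{\infty/n}(\sigma)=\sigma|_{M_n}$, up to a conjugation independent of $\sigma$. Since $\phi|_{F_n}$ factors through $\Gal(M_n/F_n)$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Proposition~\ref{limit} to $\phi=\rec(\pi)$. By (L), $\rec(\pi_n)=\phi|_{F_n}$, and so $\pi_n\in\Irr_{l+1}(F_n)$ for large $n$. Since $c_n\to\infty$, part (a) holds with $r_0=l+1$. For $r$ as in (b), apply (C) at level $c_n$:
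\[
 \rec(A^r_{\infty/n}\pi_n)=(\phi|_{F_n})\circ d_{\infty/n}=\phi|_{F_\infty}.
\]
This is (b). The independence of $n$ and $r$ follows because $\rec$ is injective.
\end{proof}

The main theorem is now proved. Cyclicity was used only to define $\pi_n$. Finite Galois extensions of $F$ are solvable, so the same proof works for every infinite Galois APF extension, with $\pi_n$ defined by successive cyclic base changes.

\section{Supplement: the explicit range}\label{explicit}

We use two classical facts and include their proofs. The first is that a highly ramified norm is close to Frobenius; compare \cite[\S4]{Wi}. Frobenius is also used to compare close fields, through tilting, by Hattori \cite{Ha}.

\begin{lemma}\label{frob}
Let $L/K$ be totally ramified and cyclic of degree $p$, with break $i$, and let $1\le l\le(p-1)i/p$. Then $p\in\fp_K^l$, and $N_{L/K}(x)/x^p\in1+\fp_K^l\cO_L$ for all $x\in L^\times$.
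\end{lemma}

\begin{proof}
Let $t$ be a uniformizer of $L$, with minimal polynomial $f=T^p+a_{p-1}T^{p-1}+\dots+a_0$. The element
\[
 tf'(t)=pt^p+\sum_{j=1}^{p-1}ja_jt^j
\]
has $L$-valuation $1+(p-1)(i+1)\ge p+pl$. Its nonzero terms have valuations that are distinct modulo $p$, so each term lies in $t^p\fp_K^l\cO_L$. Hence $p\in\fp_K^l$, and $f(t)=0$ gives $-a_0/t^p\equiv1\pmod{\fp_K^l\cO_L}$. As $N_{L/K}(t)=(-1)^pa_0$ and $(-1)^p\equiv-1\pmod p$, the claim holds for $x=t$. Uniformizers generate $L^\times$.
\end{proof}

The second is the form of Krasner's lemma that underlies Deligne's theorem. We first recall the definitions from \cite{De}; see also \cite[\S3]{Ke}. A morphism $\Tr_s(K_1)\to\Tr_{ks}(K_2)$ consists of a ring homomorphism and a semilinear map
\[
 \fp_{K_1}/\fp_{K_1}^{s+1}\longrightarrow\fp_{K_2}^k/\fp_{K_2}^{k(s+1)}
\]
that sends a generator to a generator and is compatible with $\varepsilon$.

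Let $K'/K$ be finite Galois and fixed by $G_K^l$. Let $\beta$ be a uniformizer of $K'$, and put $\lambda=\psi_{K'/K}(l)$. Two morphisms from $T_K(K')$ to the same triple are \emph{equivalent} if they agree on residue fields and their images $y,y'$ of $\beta$ satisfy $y'\equiv y\pmod{y^{\lambda+1}}$. This is the relation $\sim$ of (D). It is preserved by composition with morphisms on the left and with automorphisms on the right.

\begin{lemma}\label{krasner}
Let $K'$ be as above and let $M/K'$ be finite. Every morphism $h\colon T_K(K')\to T_K(M)$ over $\Tr_l(K)$ is equivalent to the morphism induced by exactly one $\tau\in\Gal(K'/K)$.
\end{lemma}

\begin{proof}
Two equivalent elements of $\Gal(K'/K)$ differ by an element of $\Gal(K'/K)_\lambda=\Gal(K'/K)^l=1$. This gives uniqueness.

For existence, compose $h$ with an element of $\Gal(K'/K)$ so that it induces the inclusion of residue fields. By Hensel's lemma, $h$ is then $\cO_{K_0}$-linear, where $K_0/K$ is the maximal unramified subextension of $K'/K$. Put $I=\Gal(K'/K_0)$ and $e=|I|$. Write the Eisenstein polynomial of $\beta$ over $K_0$ as $g(T)=T^e-\varpi a(T)$, with $\varpi$ a uniformizer of $K$. Let $y\in M$ represent the image of $\beta$. Applying $h$ to $\beta^e=\varpi a(\beta)$ gives $g(y)\in\fp_K^{l+1}\cO_M$.

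Normalize the valuation $v$ by $v(\beta)=1$, and let $\tau\beta$, with $\tau\in I$, be a root of $g$ nearest to $y$. If $y=\tau\beta$ we are done. Otherwise put $v(y-\tau\beta)=u+1$. Then
\[
 e(l+1)\le v(g(y))=\sum_{s\in I}\min\{u+1,\ v(s\tau\beta-\tau\beta)\}=e\bigl(\psi_{K'/K}^{-1}(u)+1\bigr),
\]
where the last equality is \cite[IV, \S3, Lemma 3]{Se}. Thus $u\ge\lambda$, that is, $h\sim\tau$.
\end{proof}

\begin{proposition}\label{step}
For $L/K$ and $l$ as in Lemma~\ref{frob}, Deligne's isomorphism attached to the norm $\Tr_l(L)\to\Tr_l(K)$ is induced by the inclusion $G_L\subset G_K$, up to conjugation.
\end{proposition}

\begin{proof}
Take corresponding Galois extensions $L'/L$ and $K'/K$ in one separable closure, with $\iota$ as in (D), and put $M=K'L'$. Since $p\in\fp_K^l$ and $\fp_L^p=\fp_K\cO_L$, the map $x\mapsto x^p$ defines a morphism
\[
 \Fr\colon T_L(L')\longrightarrow T_K(M)
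\]
that commutes with $G_L$. Put $h=\Fr\circ\,\iota^{-1}$. On $\Tr_l(K)$ this sends $N_{L/K}(x)$ to $x^p$, so by Lemma~\ref{frob} it is a morphism over $\Tr_l(K)$. By Lemma~\ref{krasner}, $h\sim\tau$ for some $\tau\in\Gal(K'/K)$. For $\sigma\in G_L$, equation \eqref{d} gives
\[
 \sigma\tau\ \sim\ \sigma h\ =\ h\,(\iota\sigma\iota^{-1})\ \sim\ h\,d(\sigma)\ \sim\ \tau\,d(\sigma).
\]
By the uniqueness in Lemma~\ref{krasner}, $\sigma|_{K'}=\tau d(\sigma)\tau^{-1}$. The proposition follows by compactness as $K'$ varies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $l=c_n$ and $\phi=\rec(\pi)$. By (C), $\phi\in\Phi_l(F_n)$ and $\rec(A^r_{m/n}\pi)=\phi\circ d_{m/n}$. So we must show that $\phi\circ d_{m/n}\cong\phi|_{F_m}$.

For $k\ge n$, the group $\Gal(F_{k+1}/F_k)$ is cyclic and is a nontrivial graded piece of a wild ramification filtration. So $F_{k+1}/F_k$ is totally ramified of degree $p$, and its break is $i_k\ge i_n$. Proposition~\ref{step} and transitivity settle the case of finite $m$. For $m=\infty$, apply Proposition~\ref{limit} with base field $F_n$. For large $k$ it gives
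\[
 \phi\circ d_{\infty/n}\cong(\phi\circ d_{k/n})\circ d_{\infty/k}\cong(\phi|_{F_k})\circ d_{\infty/k}\cong\phi|_{F_\infty}.
\]
The last assertion of the theorem follows from (L).
\end{proof}

\begin{thebibliography}{ABPS2}\small

\bibitem[AC]{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton, 1989.

\bibitem[ABPS1]{ABPS1} A.-M.~Aubert, P.~Baum, R.~Plymen and M.~Solleveld, The local Langlands correspondence for inner forms of $\SL_n$, \emph{Res. Math. Sci.} 3 (2016); arXiv:1305.2638.

\bibitem[ABPS2]{ABPS2} A.-M.~Aubert, P.~Baum, R.~Plymen and M.~Solleveld, Depth and the local Langlands correspondence, in \emph{Arbeitstagung Bonn 2013}, Progr. Math. 319 (2016), 17--41.

\bibitem[De]{De} P.~Deligne, Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$, in \emph{Repr\'esentations des groupes r\'eductifs sur un corps local}, Hermann, 1984, 119--157.

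\bibitem[Ga]{Ga} R.~Ganapathy, The local Langlands correspondence for $\mathrm{GSp}_4$ over local function fields, \emph{Amer. J. Math.} 137 (2015); arXiv:1305.6088.

\bibitem[HT]{HT} M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, Princeton, 2001.

\bibitem[Ha]{Ha} S.~Hattori, Ramification theory and perfectoid spaces, \emph{Compos. Math.} 150 (2014); arXiv:1304.5895.

\bibitem[Ka]{Ka} D.~Kazhdan, Representations of groups over close local fields, \emph{J. Analyse Math.} 47 (1986), 175--179.

\bibitem[Ke]{Ke} K.~Keating, Extensions of local fields and truncated power series, \emph{J. Number Theory} 116 (2006); arXiv:math/0312391.

\bibitem[LRS]{LRS} G.~Laumon, M.~Rapoport and U.~Stuhler, $\mathcal D$-elliptic sheaves and the Langlands correspondence, \emph{Invent. Math.} 113 (1993), 217--338.

\bibitem[Le]{Le} B.~Lemaire, Repr\'esentations g\'en\'eriques de $\GL_N$ et corps locaux proches, \emph{J. Algebra} 236 (2001), 549--574.

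\bibitem[Se]{Se} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem[Ta]{Ta} M.~Takata, The infinite base change lifting associated to an APF extension of a $p$-adic field, arXiv:1509.01684; revised version in \emph{RIMS K\^oky\^uroku Bessatsu} B72 (2018), 37--64.

\bibitem[Wi]{Wi} J.-P.~Wintenberger, Le corps des normes de certaines extensions infinies de corps locaux; applications, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 16 (1983), 59--89.

\end{thebibliography}
\end{document}
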